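\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\bin}{\mathbf{Bin}}
\newcommand{\cP}{\mathcal P}
\newcommand{\sG}{\mathscr G}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{A short proof of the spanning-tree packing theorem\\ for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao, P\'erez-Gim\'enez and Sato proved that, for every $p=p(n)$, the largest number of edge-disjoint spanning trees in $\sG(n,p)$ is with high probability $\min\{\delta,\floor{m/(n-1)}\}$, where $\delta$ is the minimum degree and $m$ is the number of edges. They also showed that this identity holds simultaneously at all steps of the random graph process. We give a short proof of both results. It uses one deterministic criterion at all densities, never decides which of the two terms is smaller, and needs no asymptotic formula for $\delta$. The two-value concentration of the arboricity at large average degree follows in a few more lines.
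\end{abstract}

\section{Introduction}

\paragraph{Packing trees and covering by forests:}
The spanning-tree packing (STP) number $T(G)$ of a graph $G$ is the largest size of a family of edge-disjoint spanning trees in $G$. Its covering counterpart is the arboricity $A(G)$, the least number of forests whose union contains every edge. Suppose that $G$ has $n\ge2$ vertices, $m$ edges and minimum degree $\delta$. A spanning tree has $n-1$ edges and meets every vertex, and a forest has at most $n-1$ edges. Hence
\begin{equation}\label{eq:trivial}
T(G)\le\min\{\delta,\floor{m/(n-1)}\}
\qquad\text{and}\qquad
A(G)\ge\ceil{m/(n-1)}.
\end{equation}

\paragraph{The STP number of a random graph:}
Palmer and Spencer~\cite{PS} showed that a random graph attains the first bound in~\eqref{eq:trivial} when its minimum degree is constant. Catlin, Chen and Palmer~\cite{CCP} treated edge probabilities of order $(\log n/n)^{1/3}$, and Chen, Li and Lian~\cite{CLL} treated those from the connectivity threshold up to $1.1\log n/n$. Gao, P\'erez-Gim\'enez and Sato~\cite{GPS} then proved that the bound is attained at every density, and even throughout the random graph process.

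Their proof is the only one of the full result that we know of. From the theorem of Tutte and Nash-Williams it derives two sufficient conditions, with eight hypotheses between them, and applies one or the other according to the density. Verifying the hypotheses takes sharp estimates of binomial tails, a second moment analysis of the minimum degree, a proof that vertices of nearly minimum degree lie far apart, and several expansion lemmas. For the process, time is also cut into many short intervals, and these properties are controlled on each one.

\paragraph{Outline of the argument:}
Put $r=m/(n-1)$ and $t=\min\{\delta,r\}$. We use only two properties of the graph:
\begin{itemize}
\item each non-empty set $U$ of at most $3n/4$ vertices induces at most $r(|U|-1)$ edges;
\item each non-empty set $S$ of at most $n/4$ vertices has a vertex with at least $t$ neighbours outside~$S$.
\end{itemize}
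If the Tutte--Nash-Williams condition fails, take a violating partition with the fewest classes. The second property shows that it has no class larger than $3n/4$. Summing the first property over the classes then gives a contradiction (\textbf{Proposition~\ref{prop:det}}).

Chernoff's bounds give the first property, and also the second unless $S$ is very small (\textbf{Lemma~\ref{lem:bulk}}). Very small sets are the only place where the minimum degree matters. Instead of estimating it, we \emph{define} $p_k$ as the time at which a vertex has probability $n^{-2/3}$ of having fewer than $k$ neighbours in a given set of almost all the other vertices. This probability is large enough that $\delta<k$ until time $p_k$. It is also small enough that, afterwards, no small connected set of two or more vertices consists entirely of such vertices (\textbf{Lemma~\ref{lem:small}}).

\paragraph{Related work:}
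The second property comes from work on rigidity. Lew, Nevo, Peled and Raz~\cite[Section~4]{LNPR} proved it at the moment when the minimum degree reaches a fixed constant, and used it to absorb the vertices outside a giant clique in the rigidity closure. From them we also take the idea of examining the edges that leave a set at an early time and, independently, the edges inside it at a later time. Peled and Peleg~\cite{PP} extended their method to growing minimum degree in $\sG(n,p)$. Earlier, Benjamini, Haber, Krivelevich and Lubetzky~\cite{BHKL} proved a related expansion property throughout the part of the process in which $\delta=o(\log n)$, using a union bound over the values of $\delta$, as we do. All three papers rely on explicit estimates for the minimum degree or its hitting times.

Merging classes of an extremal partition is a standard device. The final count in Proposition~\ref{prop:det} is familiar from the theory of uniformly dense graphs; see Catlin, Grossman, Hobbs and Lai~\cite{CGHL}. What this note adds is the observation that the two properties together determine the STP number exactly at every density, and the implicit choice of $p_k$, which replaces the analysis of the minimum degree.

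\section{Main results}\label{sec:results}

All graphs have vertex set $[n]$. In $\sG(n,p)$, the pairs of vertices are edges independently, each with probability $p$. The random graph process $G_0,G_1,\ldots,G_{\binom n2}$ is obtained by ordering the pairs uniformly at random and taking the first $m$ of them as the edges of $G_m$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. Logarithms are natural, implicit constants are absolute, and $n$ is assumed to be large. We write $m(G)$ and $\delta(G)$ for the number of edges and the minimum degree of $G$.

The first two statements are Theorems~1 and~3(i) of~\cite{GPS}.

\begin{thm}\label{thm:main}
Let $p=p(n)\in[0,1]$ be arbitrary and let $G\sim\sG(n,p)$. Then a.a.s.
\[
T(G)=\min\left\{\delta(G),\left\lfloor\frac{m(G)}{n-1}\right\rfloor\right\}.
\]
\end{thm}

\begin{thm}\label{thm:process}
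A.a.s.\ the identity $T(G_m)=\min\{\delta(G_m),\floor{m/(n-1)}\}$ holds simultaneously for all $0\le m\le\binom n2$.
\end{thm}

The same lemmas give the following by-product.

\begin{thm}\label{thm:arb}
A.a.s.\ the following hold simultaneously for all $m$, where $r=m/(n-1)$.
\begin{itemize}
\item[(i)] If $r\ge600$, then $\ceil r\le A(G_m)\le\ceil{r+2re^{-\sqrt r}}\le\ceil r+1$.
\item[(ii)] If $\delta(G_m)\ge r$, then $A(G_m)=\ceil r$.
\end{itemize}
\end{thm}

\paragraph{Remark:}
Part~(ii) is Theorem~5(ii) of~\cite{GPS}. Part~(i) recovers the two-value concentration in their Theorem~5(i), though not its finer error terms. That paper also locates the density at which $\delta$ overtakes $m/(n-1)$, and studies the arboricity for all $p=O(1/n)$. We neither use nor reprove those results.

\medskip
Section~\ref{sec:tools} contains the deterministic criterion, and Section~\ref{sec:random} the two probabilistic lemmas. Theorems~\ref{thm:main} and~\ref{thm:process} are deduced in Section~\ref{sec:main}, and Theorem~\ref{thm:arb} in Section~\ref{sec:arb}.

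\section{Deterministic tools}\label{sec:tools}

Let $G$ be a graph on $[n]$. For $U\subseteq[n]$, let $e(U)$ count the edges inside $U$. For a partition $\cP$ of $[n]$ into non-empty classes, let $m(\cP)$ count the edges between different classes. We recall two classical theorems. The second is needed only for Theorem~\ref{thm:arb}.

\begin{thm}[Tutte~\cite{Tutte}, Nash-Williams~\cite{NW61}]\label{thm:tnw}
For an integer $k\ge0$, we have $T(G)\ge k$ if and only if $m(\cP)\ge k(|\cP|-1)$ for every partition $\cP$.
\end{thm}

\begin{thm}[Nash-Williams~\cite{NW64}]\label{thm:nw}
For an integer $k\ge0$, we have $A(G)\le k$ if and only if $e(U)\le k(|U|-1)$ for every non-empty $U\subseteq[n]$.
\end{thm}

For real $x$, call a set $S\subseteq[n]$ \emph{$x$-secluded} if it is non-empty and each of its vertices has fewer than $x$ neighbours outside $S$. This property is preserved by increasing $x$ and by deleting edges.

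\begin{prop}\label{prop:det}
Let $r=m(G)/(n-1)$ and $t=\min\{\delta(G),r\}$. Suppose that
\begin{itemize}
\item[(a)] $e(U)\le r(|U|-1)$ whenever $1\le|U|\le3n/4$; and
\item[(b)] no set of size at most $n/4$ is $t$-secluded.
\end{itemize}
Then $T(G)=\floor t$.
\end{prop}

\begin{proof}
By~\eqref{eq:trivial} and Theorem~\ref{thm:tnw}, it suffices to show that no partition satisfies $m(\cP)<t(|\cP|-1)$. Suppose that some partition does, and choose one with the fewest classes. Clearly $|\cP|\ge2$. Any two classes are joined by fewer than $t$ edges, since otherwise merging them would preserve the inequality. In particular, the complement of each class is $t$-secluded. By~(b), every class therefore has fewer than $3n/4$ vertices. Now~(a) gives
\[
m(\cP)=m(G)-\sum_{U\in\cP}e(U)\ge r(n-1)-r(n-|\cP|)=r(|\cP|-1)\ge t(|\cP|-1),
\]
a contradiction.
\end{proof}

\section{Properties of the random graph process}\label{sec:random}

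\subsection{Induced edges and large secluded sets}

We use Chernoff's bounds in the following form (see~\cite[Theorem~2.1]{JLR}). If $X$ is binomial with mean $\mu>0$, then
\begin{equation}\label{eq:chernoff}
\pr(X\le2\mu/3)\le e^{-\mu/18},
\qquad\text{and}\qquad
\pr(X\ge x)\le(\lambda e^{1-\lambda})^x
\quad\text{for $x\ge\mu$ and $\lambda=\mu/x$.}
\end{equation}

\begin{lem}\label{lem:bulk}
A.a.s.\ the following hold in $G_m$ for every $m$ such that $r=m/(n-1)\ge600$.
\begin{itemize}
\item[(i)] $e(U)\le r(|U|-1)$ whenever $1\le|U|\le3n/4$.
\item[(ii)] No set $S$ with $ne^{-\sqrt r}\le|S|\le n/4$ is $r$-secluded.
\end{itemize}
\end{lem}

\begin{proof}
Fix $m$ and put $p=m/\binom n2=2r/n$. The most likely number of edges in $\sG(n,p)$ is $m$, so this number occurs with probability at least $n^{-2}$. Conditional on it, $\sG(n,p)$ is distributed as $G_m$. There are at most $n^2$ values of $m$, so it suffices to show that (i) and~(ii) fail in $\sG(n,p)$, for this fixed $r$, with probability $O(n^{-5})$.

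(i) Singletons satisfy the inequality. Let $|U|=u$ with $2\le u\le3n/4$, and put $\lambda=u/n$. Then $e(U)$ is binomial with mean $p\binom u2=\lambda r(u-1)$. The quantity $\theta=\lambda e^{1-\lambda}$ satisfies both $\theta\le e\lambda$ and $\theta\le\frac34e^{1/4}<0.97$. Since $r(u-1)\ge300u$ and $0.97^{296}<e^{-8}$, we obtain from~\eqref{eq:chernoff} that
\[
\pr\big(e(U)>r(u-1)\big)\le\theta^{300u}
\le\big((e\lambda)^4\,0.97^{296}\big)^u
\le(\lambda/e)^{4u}\le\binom nu^{-4}.
\]
The sum over all such $U$ is at most $n\binom n2^{-3}=O(n^{-5})$.

(ii) Let $s\ge1$ be an integer with $ne^{-\sqrt r}\le s\le n/4$. For a set $S$ of size $s$, the numbers of neighbours that its vertices have outside $S$ are independent binomial variables with mean $(n-s)p\ge3r/2$. By~\eqref{eq:chernoff}, each is less than $r$ with probability at most $e^{-r/12}$. As $r\ge600$, the expected number of $r$-secluded sets of size $s$ is at most
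\[
(en/s)^se^{-rs/12}\le e^{(1+\sqrt r-r/12)s}\le e^{-rs/30}.
\]
Either $r\ge\frac14\log^2n$ or $s\ge\sqrt n$, and in both cases $rs\ge\frac14\log^2n$. The sum over $s$ is thus at most $n\exp(-\frac1{120}\log^2n)=O(n^{-5})$.
\end{proof}

\subsection{Small secluded sets}

We use the standard continuous-time form of the process. Give the pairs of vertices independent labels, uniform in $[0,1]$, and let $\sG_p$ consist of the pairs with label at most $p$. Then $\sG_p$ is distributed as $\sG(n,p)$. As $p$ increases, $\sG_p$ runs through the random graph process $G_0,G_1,\ldots,G_{\binom n2}$.

\begin{lem}\label{lem:small}
Let $w=\floor{n/\log^5n}$. A.a.s.\ the following hold.
\begin{itemize}
\item[(i)] For every $m\le\frac14n\log n$, we have $\delta(G_m)=0$.
\item[(ii)] For every $m\le n\log^2n$, no set of size at most $w$ is $\delta(G_m)$-secluded in $G_m$.
\end{itemize}
\end{lem}

Part~(i) is classical~\cite{ER}, but it also drops out of the proof of~(ii).

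\begin{proof}
Let $q=3\log^2n/n$. For each integer $1\le k\le2\log^2n$, choose $p_k\in(0,1)$ such that
\begin{equation}\label{eq:pk}
\pr\big(\bin(n-w,p_k)<k\big)=n^{-2/3}.
\end{equation}
This is possible because the left side is continuous in $p_k$, equals $1$ at $0$, and equals $0$ at $1$. We claim that each of the following events fails with probability $O(\log^{-3}n)$.
\begin{itemize}
\item[$(E_k)$] $\delta(\sG_p)<k$ for all $p\le\min\{p_k,q\}$.
\item[$(F_k)$] No set $S$ with $2\le|S|\le w$ both is $k$-secluded in $\sG_{p_k}$ and induces a connected subgraph of~$\sG_q$.
\end{itemize}

For $(E_k)$, let $W=[w]$ and reveal the labels of the pairs with exactly one end in $W$. By~\eqref{eq:pk}, each vertex of $W$ independently has probability $n^{-2/3}$ of having fewer than $k$ neighbours outside $W$ in $\sG_{p_k}$. If there is such a vertex, let $v$ be the least one. The labels inside $W$ have not been revealed, so the conditional probability that $v$ has a neighbour in $W$ in $\sG_q$ is at most $wq$. If it has none, then $v$ witnesses $(E_k)$. Hence $(E_k)$ fails with probability at most
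\[
(1-n^{-2/3})^w+wq=O(\log^{-3}n).
\]

For $(F_k)$, fix a set $S$ of size $s$, where $2\le s\le w$. It is $k$-secluded in $\sG_{p_k}$ with probability $\pr(\bin(n-s,p_k)<k)^s$, which is at most $n^{-2s/3}$ by~\eqref{eq:pk}. By Cayley's formula, it induces a connected subgraph of $\sG_q$ with probability at most $s^{s-2}q^{s-1}$. These two events depend on disjoint sets of labels, so they are independent. Hence $(F_k)$ fails with probability at most
\[
\sum_{s=2}^w\binom ns s^{s-2}q^{s-1}n^{-2s/3}
\le\frac1q\sum_{s\ge2}(eqn^{1/3})^s
=O(qn^{2/3})=O(n^{-1/3}\log^2n).
\]
This proves the claim. By a union bound, a.a.s.\ $(E_k)$ and $(F_k)$ hold for all $1\le k\le2\log^2n$.

(i) Equation~\eqref{eq:pk} gives $p_1\sim\frac23\log n/n$. So a.a.s.\ $\sG_{p_1}$ has more than $\frac14n\log n$ edges and, by $(E_1)$, an isolated vertex.

(ii) A.a.s.\ $\sG_q$ has at least $n\log^2n$ edges. Assume this, together with all the events $(E_k)$ and $(F_k)$. Let $m\le n\log^2n$ and $k=\delta(G_m)$, and suppose that $S$ is $k$-secluded in $G_m$ with $|S|\le w$. Then $1\le k\le2m/n\le2\log^2n$. We have $G_m=\sG_p$ for some $p\le q$, and $(E_k)$ forces $p>p_k$. Thus
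\[
\sG_{p_k}\subseteq G_m\subseteq\sG_q.
\]
Let $S'$ be the vertex set of a component of $G_m[S]$. No edge of $G_m$ joins $S'$ to $S\setminus S'$, so $S'$ is $k$-secluded in $G_m$, and hence in $\sG_{p_k}$. It is not a singleton, because every degree in $G_m$ is at least $k$. It also induces a connected subgraph of $\sG_q$. This contradicts $(F_k)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:process}}\label{sec:main}

Assume that the conclusions of Lemmas~\ref{lem:bulk} and~\ref{lem:small} hold. Take any $m$, and put $\delta=\delta(G_m)$, $r=m/(n-1)$ and $t=\min\{\delta,r\}$. We must show that $T(G_m)=\floor t$. This is trivial if $\delta=0$, so let $\delta\ge1$. Then $r>\frac14\log n\ge600$ by Lemma~\ref{lem:small}(i), and condition~(a) of Proposition~\ref{prop:det} holds by Lemma~\ref{lem:bulk}(i).

To check~(b), suppose that $S$ is $t$-secluded and $|S|\le n/4$. Since $S$ is then $r$-secluded, Lemma~\ref{lem:bulk}(ii) gives
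\[
1\le|S|<ne^{-\sqrt r}\le ne^{-\frac12\sqrt{\log n}}\le w.
\]
In particular $e^{\sqrt r}<n$, so $m\le n\log^2n$. But $S$ is also $\delta$-secluded, contrary to Lemma~\ref{lem:small}(ii). Hence~(b) holds, and Proposition~\ref{prop:det} yields Theorem~\ref{thm:process}.

For every $p\in[0,1]$, the graph $\sG_p$ is one of the graphs $G_m$ and is distributed as $\sG(n,p)$. Theorem~\ref{thm:main} follows. \qed

\section{Proof of Theorem~\ref{thm:arb}}\label{sec:arb}

Keep the assumptions and notation of Section~\ref{sec:main}. The case $m=0$ is trivial, and $\delta\ge r>0$ implies $r\ge600$. So we may assume $r\ge600$ in both parts. The lower bound on $A(G_m)$ is in~\eqref{eq:trivial}.

Define the \emph{excess} of a non-empty set $U$ to be $e(U)-r(|U|-1)$, and suppose that $U$ has positive excess. By Lemma~\ref{lem:bulk}(i), $|U|>3n/4$. Starting from $U$, repeatedly add a vertex with at least $r$ neighbours in the current set, for as long as possible. The excess never decreases, and $[n]$ has excess zero. So we stop at a proper subset of $[n]$, whose complement $S$ is $r$-secluded and has size less than $n/4$.

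If $\delta\ge r$, this contradicts condition~(b), which was verified in Section~\ref{sec:main}. In that case no set has positive excess, and Theorem~\ref{thm:nw} gives~(ii). In general, $|S|<ne^{-\sqrt r}$ by Lemma~\ref{lem:bulk}(ii). As $|U|-1\ge n/2$, the excess of $U$ is at most
\[
m-r(n-|S|-1)=r|S|\le2re^{-\sqrt r}(|U|-1).
\]
Since $2re^{-\sqrt r}<1$ for $r\ge600$, Theorem~\ref{thm:nw} gives~(i). \qed

\end{document}
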